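\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amssymb,amsmath,cite}
\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Cp}{\mathsf{C}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Rm}{R_{\max}}
\allowdisplaybreaks

\title{No Finite-Letter Marton Bound Gives the Capacity of the Gaussian Multiple Access Diamond Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Gaussian multiple access diamond channel, a source reaches two relays over links of finite capacity, and the relays share a Gaussian channel to the destination. The standard lower bound on the capacity combines Marton's correlated codes with superposition. It is known to be tight until the total link capacity reaches an explicit threshold. We prove that this bound is not the capacity. For every pair of powers, it fails immediately beyond the threshold for a suitable division of the total link capacity, even when it is optimized over all input and auxiliary distributions. The same is true of its $k$-letter extension, for every $k$. The improvement comes from a weak parity check that couples many letters. For the symmetric channel, we extend the result to the whole open range of link capacities for symmetric distributions, and to nearly the whole range at low power for arbitrary distributions. We also find the leading behavior of the capacity near full cooperation, and near the threshold at low power.
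\end{abstract}

\emph{keywords:} Correlated codes, diamond channel, Gaussian channel, multi-letter bounds

\section{Introduction}
In Schein's diamond channel \cite{Schein}, two relays carry a message from a source to a destination. When the source is connected to the relays by separate noiseless links of capacities $C_1$ and $C_2$, the model is called the multiple access diamond channel. The source then faces a tradeoff: correlated relay signals make better use of the multiple access channel, but correlation consumes link capacity. Codes in the style of Marton \cite{Marton} were applied to this problem in \cite{AH,TK}, and an $n$-letter expression for the capacity was given in \cite{TK}.

Kang, Liu and Chong \cite{KLC} and, independently, Saeedi Bidokhti and Kramer \cite{BK14} added a common message by superposition. We call the resulting rate the \emph{Marton bound}. For the Gaussian channel, a converse based on Ozarow's method \cite{Ozarow} was found in \cite{KLC} and sharpened in \cite{BK16}. It shows that the Marton bound is the capacity as long as the links cannot support a correlation larger than a threshold $\rho^*$. Beyond $\rho^*$, this converse gives only the cut-set bound. Mixtures of Gaussian distributions can outperform jointly Gaussian ones there \cite{BK16}, but a gap remains. Extensions to more relays and to conferencing relays appear in \cite{BKS,DBS}. These results leave open whether the Marton bound, evaluated at its best distribution, is the capacity.

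In this paper, we show that it is not, and that applying it to blocks of any fixed length does not repair it. The failure begins exactly at $\rho^*$. The threshold therefore marks the limit of the single-letter bound itself, and not just the limit of one converse technique.

Multi-letter extensions are known to improve the Han--Kobayashi region \cite{NXY} and Marton's region for the broadcast channel \cite{HLL}. Those results use specially constructed finite channels, on which the single-letter bound can be computed or bounded numerically. Here the channel is prescribed, and the optimization is over an infinite-dimensional set with unknown optimizer. We avoid evaluating the bound. We first give a condition under which a distribution can be improved, and then show that every nearly optimal distribution satisfies it.

Several ingredients have precedents. Perturbations of auxiliary random variables were used in \cite{GA}, and second-order tests of product distributions in \cite{Nair}. Hermite perturbations, which improve on Gaussian inputs within a single-letter bound, were studied in \cite{AZ,Liu}. Our use of many letters to magnify a small advantage is in the spirit of Maurer's advantage distillation \cite{Maurer}.

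Section II gives the model and the $k$-letter bounds. Section III presents the improvement, and Section IV states the main results. Section V gives the capacity in two limiting regimes. All proofs are in Section VI, and Section VII concludes.

\section{System Model}
A source maps a message, uniform on $\{1,\dots,\lceil e^{nR}\rceil\}$, to two indices. Index $j$ takes at most $e^{nC_j}$ values and is delivered to Relay $j$, which maps it to a codeword in $\mathbb R^n$ of average power at most $P_j$, where $P_j>0$. The destination observes
\[
Y=X_1+X_2+Z,
\]
where $Z$ is independent standard Gaussian noise. The capacity $\Cp(C_1,C_2)$ is the supremum of the rates at which the average error probability can be made to vanish. Logarithms are natural. Define
\begin{align*}
g(\rho)&=\tfrac12\log\big(1+P_1+P_2+2\rho\sqrt{P_1P_2}\big), & \Rm&=g(1),\\
\Sigma(\rho)&=g(\rho)+\tfrac12\log\frac1{1-\rho^2}, & \rho^*&=\sqrt{1+\frac1{4P_1P_2}}-\frac1{2\sqrt{P_1P_2}}.
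\end{align*}
Thus $\rho^*$ is the positive root of $\rho=\sqrt{P_1P_2}(1-\rho^2)$. We write $|x|$ for the Euclidean norm. For random vectors in $\mathbb R^k$, we write $\langle V,W\rangle=\frac1k\E[V\cdot W]$ and $\|V\|^2=\langle V,V\rangle$.

A \emph{$k$-letter distribution} is a law of $(U,X_1,X_2)$ with $X_j\in\mathbb R^k$, finite second moments, and $I(X_1;X_2|U)<\infty$. It is \emph{admissible} if $\|X_j\|^2\le P_j$ for $j=1,2$. With $Y=X_1+X_2+Z$ in $\mathbb R^k$, let
\begin{gather*}
A=\tfrac1kI(X_1,X_2;Y),\qquad B=\tfrac1kI(X_1;X_2|U),\qquad F=\tfrac1kI(X_1,X_2;Y|U)-B,\\
L_1=\tfrac1kI(X_2;Y|X_1,U),\qquad L_2=\tfrac1kI(X_1;Y|X_2,U).
\end{gather*}
The chain rule gives
\begin{equation}
F=L_1+L_2-\tfrac1kI(X_1;X_2|Y,U)\le L_1+L_2. \label{FL}
\end{equation}
The \emph{$k$-letter Marton bound} is
\begin{equation}
R_k(C_1,C_2)=\sup\min\Big\{A,\ C_1+C_2-B,\ \frac{C_1+C_2+F}2,\ C_1+L_1,\ C_2+L_2\Big\}, \label{Rk}
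\end{equation}
where the supremum is over all admissible $k$-letter distributions. The coding theorem \cite[Theorem 2]{BK14}, applied to blocks of $k$ channel uses, states that $R_k\le\Cp$. The rate in \cite[Theorem 2]{KLC} is at most $R_1$, so our results apply to it as well. It is known \cite[Section V]{BK16} that
\begin{equation}
R_1(C_1,C_2)=\Cp(C_1,C_2)\quad\text{whenever}\quad C_1+C_2\le\Sigma(\rho^*). \label{known}
\end{equation}

We use three simple properties of (\ref{Rk}).

First, the supremum may be restricted to distributions of finite support. To see this, round the coordinates of $X_1$ and $X_2$ toward zero on larger and finer finite grids. This increases neither the powers nor $B$. By lower semicontinuity and Fatou's lemma, the other mutual informations do not decrease in the limit. For $L_1$, we also use that coarser conditioning increases $h(X_2+Z|X_1,U)$, and similarly for $L_2$. Once the inputs are finite, the conditional terms are averages of continuous functions of $p(\cdot,\cdot|U)$, so $U$ can be quantized too.

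Second, we may \emph{mix} two $k$-letter distributions, recording in $U$ which one is used. The second moments and $B,F,L_1,L_2$ are then averaged, and $A$ is at least its average.

Third, define the \emph{value} of a distribution at total link capacity $\Sigma$ by
\[
\val_\Sigma=\min\{A,\ \Sigma-B,\ (\Sigma+F)/2\},
\]
and let $\bar R_k(\Sigma)$ be its supremum over admissible $k$-letter distributions. Then
\begin{equation}
\bar R_k(\Sigma)=\sup_{C_1+C_2=\Sigma}R_k(C_1,C_2),\qquad\text{and}\qquad \bar R_k(2C)=R_k(C,C)\ \text{ if }P_1=P_2. \label{split}
\end{equation}
Indeed, if $r=\val_\Sigma\ge0$, then (\ref{FL}) gives $(r-L_1)^++(r-L_2)^+\le\Sigma$. Hence some division of $\Sigma$ makes the last two terms of (\ref{Rk}) at least $r$. If $P_1=P_2$, an equal mixture with the mirror image $(U,X_2,X_1)$ has $L_1=L_2\ge F/2$.

\section{An Improved Lower Bound}
A distribution can be improved whenever a function of $X_1$ and a function of $X_2$ are more strongly correlated than the destination's estimates of them can account for.

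\begin{Theo}\label{parity}
Consider a $k$-letter distribution of finite support, and functions $f_1,f_2:\mathbb R^k\to\mathbb R^k$ with $|f_j|\le1$. Let
\[
t=\E[f_1(X_1)\cdot f_2(X_2)],\qquad a=\max_{j=1,2}\E\big|\E[f_j(X_j)|Y,U]\big|^2 .
\]
Suppose that $t>a$, and let $w$ be a positive integer with $t^w\ge4a^w$. Then there is a $kw$-letter distribution with the same powers and the same $A$, for which $F$ is larger and $B$ is smaller, each by at least
\[
\frac{(t/k)^{2w}}{128\,kw}.
\]
\end{Theo}
The proof is in Section \ref{p1}.

\emph{Remark}: The new distribution consists of $w$ independent copies of the old one, with one extra bit in $U$. This bit is weakly correlated with a product of $w$ symbols at Relay 1 and with the corresponding product at Relay 2. For functions with values $\pm1$, these products are parity checks. For $k=1$, the bit saves link capacity in proportion to $t^w$, while its cost is at most proportional to $a^w$.

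For jointly Gaussian inputs with covariance $K=\rho\sqrt{P_1P_2}$, take $f_j$ proportional to $X_j/(P_j+K)$ and ignore boundedness. The condition $t>a$ then reduces to $\rho>\rho^*$. The main work is to verify the condition for the unknown optimal distribution.

\section{The Finite-Letter Bounds Are Not Tight}
Our main result shows that the threshold in (\ref{known}) cannot be raised, for any powers and any block length.

\begin{Theo}\label{main}
For all $P_1,P_2>0$, there is a constant $c>0$ with the following property. For every $k\ge1$ and every $\rho$ with
\[
\rho^*<\rho\le\rho^*+c/k,
\]
there are an integer $w$ and link capacities with $C_1+C_2=\Sigma(\rho)$ such that
\[
R_k(C_1,C_2)<R_{kw}(C_1,C_2)\le\Cp(C_1,C_2).
\]
If $P_1=P_2$, one may take $C_1=C_2$.
\end{Theo}
The proof is in Section \ref{p2}.

\emph{Remark}: One letter suffices at $\rho=\rho^*$. At $\rho=\rho^*+\varepsilon$, no block length below $c/\varepsilon$ suffices for all divisions of $\Sigma(\rho)$. The gain guaranteed by our proof is very small, because $w$ is of order $1/\varepsilon$.

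We next move away from the threshold. Consider the \emph{symmetric channel}, in which $P_1=P_2=P$ and $C_1=C_2=C$, and put
\[
R^*=g(\rho^*),\qquad C^*=\tfrac12\Sigma(\rho^*).
\]
Its capacity is unknown precisely for $C^*<C<\Rm$. For $P=1$, this is the range from $0.6942$ to $1.1610$ bits \cite{BK16}. As $P\to0$,
\begin{equation}
R^*=P+O(P^3),\qquad C^*=\tfrac12P+\tfrac14P^2+O(P^3),\qquad \Rm=2P+O(P^2). \label{lowP}
\end{equation}
Call a distribution \emph{symmetric} if $(U,X_1,X_2)$ and $(U,X_2,X_1)$ have the same law.

\begin{Theo}\label{range}
Consider the symmetric channel, and fix $k\ge1$.
\begin{enumerate}
\item For every $P>0$ and every $C\in(C^*,\Rm)$, the supremum in (\ref{Rk}) over symmetric distributions is strictly smaller than $\Cp(C,C)$.
\item For every $\eta>0$, there is a $P_0>0$ such that $R_k(C,C)<\Cp(C,C)$ whenever $P<P_0$ and $(\frac12+\eta)P\le C\le(2-\eta)P$.
\end{enumerate}
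\end{Theo}
The proof is in Section \ref{p3}. Part 2 places no restriction on the distribution. By (\ref{lowP}), it covers all but an arbitrarily small fraction of the open range.

\section{Capacity}
At the two ends of the open range, the leading behavior of the capacity can be found exactly.

\begin{Theo}\label{ends}
Consider the symmetric channel with $C^*<C<\Rm$.
\begin{enumerate}
\item For every $P>0$, as $C\uparrow\Rm$,
\[
\Rm-\Cp(C,C)=(1+o(1))\,\frac{\Rm-C}{2+4P}.
\]
\item As $P\to0$ and $(C-C^*)/P\to0$,
\[
\Cp(C,C)-R^*=(1-o(1))\,(C-C^*).
\]
In particular, if $C=P/2+\gamma P^2$ with $\gamma>1/4$ fixed, then
\[
\Cp(C,C)=P+\big(\gamma-\tfrac14\big)P^2+o(P^2).
\]
\end{enumerate}
\end{Theo}
The proof is in Section \ref{p4}. In both limits, the converse is the cut-set bound. The matching schemes use rare symbols of large amplitude, as in flash signaling \cite{Verdu}.

\section{Proofs}
\subsection{Proof of Theorem \ref{parity}}\label{p1}
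Take $w$ independent copies $(U^{(i)},X_1^{(i)},X_2^{(i)},Y^{(i)})$, and independent indices $J_1,\dots,J_w$, uniform on $\{1,\dots,k\}$. Let $\mathbf U$ consist of all $U^{(i)}$ and $J_i$. Let $\mathbf X_1,\mathbf X_2,\mathbf Y$ be the concatenated inputs and outputs, and let $\mathbf X=(\mathbf X_1,\mathbf X_2)$. This $kw$-letter distribution has the original powers and the original $A,B,F$.

Writing $f_{j,l}$ for coordinate $l$ of $f_j$, put
\[
\Phi_j=\prod_{i=1}^wf_{j,J_i}(X_j^{(i)}),\qquad\Phi=\Phi_1+\Phi_2,\qquad b=(t/k)^w .
\]
Then $|\Phi|\le2$. By independence,
\begin{equation}
\E[\Phi_1\Phi_2]=b,\qquad \E\big[\E[\Phi|\mathbf Y,\mathbf U]^2\big]\le4(a/k)^w\le b. \label{prod}
\end{equation}
Let $\tau=\sqrt{b/32}$. Draw $V\in\{-1,1\}$, independently of the noise, with $\E[V|\mathbf X,\mathbf U]=\tau\Phi$. Replace $\mathbf U$ by $(\mathbf U,V)$. This changes neither $A$ nor the powers. By the chain rule,
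\begin{align*}
I(\mathbf X;\mathbf Y|\mathbf U,V)&=I(\mathbf X;\mathbf Y|\mathbf U)-I(V;\mathbf Y|\mathbf U),\\
I(\mathbf X_1;\mathbf X_2|\mathbf U,V)&=I(\mathbf X_1;\mathbf X_2|\mathbf U)+I(V;\mathbf X|\mathbf U)-I(V;\mathbf X_1|\mathbf U)-I(V;\mathbf X_2|\mathbf U).
\end{align*}
Hence $kwF$ increases by
\[
\Gamma=H(V|\mathbf X,\mathbf U)+H(V|\mathbf Y,\mathbf U)-H(V|\mathbf X_1,\mathbf U)-H(V|\mathbf X_2,\mathbf U),
\]
and $kwB$ decreases by $\Gamma+I(V;\mathbf Y|\mathbf U)\ge\Gamma$.

A sign with mean $x$ has entropy $\log2-\psi(x)$, where $\psi(x)=\sum_{m\ge1}\frac{x^{2m}}{2m(2m-1)}$. Since $x^2/2\le\psi(x)\le x^2/2+x^4/4$ on $[-1,1]$,
\[
\Gamma\ge\frac{\tau^2}2\,\E\Big[\E[\Phi|\mathbf X_1,\mathbf U]^2+\E[\Phi|\mathbf X_2,\mathbf U]^2-\Phi^2-\E[\Phi|\mathbf Y,\mathbf U]^2\Big]-8\tau^4 .
\]
As $\Phi_j$ is a function of $(\mathbf X_j,\mathbf U)$, we have $\E\big[\E[\Phi|\mathbf X_j,\mathbf U]^2\big]\ge\E\Phi_j^2+2b$. Also $\E\Phi^2=\E\Phi_1^2+\E\Phi_2^2+2b$. Together with (\ref{prod}), this gives
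\[
\Gamma\ge\tau^2b/2-8\tau^4=b^2/128,
\]
which proves Theorem \ref{parity}.

\subsection{Proof of Theorem \ref{main}}\label{p2}
We use four lemmas. The first converts Theorem \ref{parity} into a gain in rate, and the second is a general estimate for Gaussian noise. The last two describe nearly optimal distributions.

\begin{Lem}\label{convert}
Let $\Sigma>0$, and consider a sequence of admissible $k$-letter distributions of finite support with $\val_\Sigma\to r<\Rm$. Suppose that each admits functions as in Theorem \ref{parity} with $t\ge t_0$ and $t\ge(1+\nu)a$, where $t_0,\nu>0$ are fixed. Then $\bar R_{kw}(\Sigma)>r$ for $w=\lceil\log4/\log(1+\nu)\rceil$.
\end{Lem}
\begin{IEEEproof}
Theorem \ref{parity} gives a fixed $\gamma\in(0,\min\{\Sigma,2\Rm\})$ and $kw$-letter distributions with $\val_{\Sigma-\gamma}\ge r-o(1)$. Full cooperation, $X_j=\sqrt{P_j}\,U$ with $U$ standard Gaussian, has $A=\Rm$ and $B=F=0$. Its value at $2\Rm$ is therefore $\Rm$. Mix it in with weight $\theta=\gamma/(2\Rm)$. Since $(1-\theta)(\Sigma-\gamma)+2\theta\Rm\le\Sigma$, we obtain $\bar R_{kw}(\Sigma)\ge(1-\theta)r+\theta\Rm>r$.
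\end{IEEEproof}

The next lemma says that nearly Gaussian entropy forces a nearly linear estimator. Estimates of this kind are known in empirical Bayes theory \cite{JZ,CW}. We prove a version that needs no tail assumption and has explicit dependence on $k$.

\begin{Lem}\label{fisher}
Let $(W,T)$ have finite support and be independent of $Z$, with $W\in\mathbb R^k$. Let $J(s)=2\frac{d}{ds}h(W+\sqrt sZ|T)$. There is an absolute constant $c_0$ such that
\begin{equation}
|J'(s)|\le c_0k^2,\qquad|J''(s)|\le c_0k^2,\qquad1\le s\le2. \label{Jb}
\end{equation}
Moreover, let $v=\|W\|^2$ and $\Delta=\frac12\log(1+v)-\frac1kI(W;W+Z|T)$. For $0<\eta\le\frac12$,
\begin{equation}
\Big\|\E[Z|W+Z,T]-\frac{W+Z}{1+v}\Big\|^2\le\frac{4\Delta}\eta+c_0k\eta^2. \label{score}
\end{equation}
\end{Lem}
\begin{IEEEproof}
Let $p$ be the density of $W+\sqrt sZ$ given $T$. Put $u_m=(\partial_s^mp)/p$ and $\mathbf v_m=(\partial_s^m\nabla p)/p$. De Bruijn's identity \cite{CT} gives $J=\E|\mathbf v_0|^2$. Since $p$ is a finite Gaussian mixture, we may differentiate $\int|\nabla p|^2/p$ under the integral:
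\begin{align*}
J'&=\E\big[2\mathbf v_0\cdot\mathbf v_1-|\mathbf v_0|^2u_1\big],\\
J''&=\E\big[2|\mathbf v_1-\mathbf v_0u_1|^2+2\mathbf v_0\cdot\mathbf v_2-|\mathbf v_0|^2u_2\big].
\end{align*}
Let $\xi=|Z|^2-k$. Differentiating the Gaussian kernel shows that $u_1,u_2,\mathbf v_0,\mathbf v_1,\mathbf v_2$ are the conditional expectations, given $(W+\sqrt sZ,T)$, of
\[
\frac\xi{2s},\qquad\frac{\xi^2/4-\xi-k/2}{s^2},\qquad-\frac Z{s^{1/2}},\qquad\frac{(1-\xi/2)Z}{s^{3/2}},\qquad\frac{(k/2-2+2\xi-\xi^2/4)Z}{s^{5/2}},
\]
respectively. Both $\xi$ and $|Z|$ have $L^q$ norm $O(\sqrt k)$ for each fixed $q$. By Jensen's inequality, the five quantities have $L^4$ norms of order at most $k^{1/2}$, $k$, $k^{1/2}$, $k$ and $k^{3/2}$. H\"older's inequality now gives (\ref{Jb}).

Integration by parts gives
\[
e(s):=\frac{J(s)}k-\frac1{s+v}=\Big\|\mathbf v_0+\frac{W+\sqrt sZ}{s+v}\Big\|^2\ge0,
\]
and $e(1)$ is the left side of (\ref{score}). The function $\frac12\log(2\pi\mathrm e(s+v))-\frac1kh(W+\sqrt sZ|T)$ is nonnegative, equals $\Delta$ at $s=1$, and has derivative $-e(s)/2$. Thus $\int_1^{1+\eta}e(s)\,ds\le2\Delta$. Since $e''\le c_0k$ on $[1,2]$, for $0\le x\le\eta$ we have
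\[
e(1)\le2e(1+x)-e(1+2x)+c_0kx^2\le2e(1+x)+c_0k\eta^2 .
\]
Averaging over $x\in[0,\eta]$ proves (\ref{score}).
\end{IEEEproof}

Now let $\varepsilon=\rho-\rho^*>0$, with $k\varepsilon\le c\le(1-\rho^*)/2$. In the rest of this subsection, the constants in $O(\cdot)$ depend only on $P_1$ and $P_2$. Define
\begin{gather*}
K=\rho\sqrt{P_1P_2},\qquad\alpha_j=K/P_j,\qquad b_j=P_j+K,\qquad q=K-(1-\rho^2)P_1P_2,\\
N_0=1+P_1+P_2+2K,\qquad N_1=1+(1-\rho^2)P_2,\qquad N_2=1+(1-\rho^2)P_1 .
\end{gather*}
Since $q$ vanishes at $\rho^*$, differentiation shows that $\sqrt{P_1P_2}\,\varepsilon\le q=O(\varepsilon)$. Direct calculation gives
\begin{equation}
KN_0-b_1b_2=q,\qquad N_1N_2-(1-\rho^2)N_0=\frac{q^2}{P_1P_2}. \label{alg}
\end{equation}

Independent Gaussian pairs with correlation $\rho$ and constant $U$ have value $g(\rho)$ at $\Sigma(\rho)$. Therefore $\bar R_k(\Sigma(\rho))$ is approached by admissible distributions of finite support that satisfy
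\begin{equation}
\val_{\Sigma(\rho)}\ge g(\rho)-\varepsilon^2. \label{near}
\end{equation}
Fix any such distribution. Let $Y_0=Y$ and $Y_j=Y-(1+\alpha_j)X_j$ for $j=1,2$. Let $\delta_0=\frac1k\KL(P_Y\|\mathcal N(0,N_0I))$. For $j=1,2$, let
\[
\delta_j=\tfrac1k\E\,\KL\big(P_{Y_j|X_j,U}\,\|\,\mathcal N(0,N_jI)\big).
\]
Finally, put
\[
x_j=P_j-\|X_j\|^2\ge0,\qquad y=\langle X_1,X_2\rangle-K,\qquad z_i=\|Y_i\|^2-N_i .
\]

\begin{Lem}\label{moments}
The numbers $x_1,x_2,y$, and $z_i,\delta_i$ for $i=0,1,2$, are all $O(\varepsilon^2)$.
\end{Lem}
\begin{IEEEproof}
Expanding the divergences gives
\begin{equation}
A=\tfrac12\log N_0+\frac{z_0}{2N_0}-\delta_0,\qquad L_j=\tfrac12\log N_j+\frac{z_j}{2N_j}-\delta_j. \label{expand}
\end{equation}
By (\ref{near}), $A\ge g(\rho)-\varepsilon^2$, so
\begin{equation}
z_0\ge2N_0(\delta_0-\varepsilon^2). \label{z0}
\end{equation}
By (\ref{near}) and (\ref{alg}),
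\[
F\ge\tfrac12\log\big((1-\rho^2)N_0\big)-2\varepsilon^2=\tfrac12\log(N_1N_2)-O(\varepsilon^2).
\]
Hence (\ref{FL}) and (\ref{expand}) give
\begin{equation}
\delta_1+\delta_2-\frac{z_1}{2N_1}-\frac{z_2}{2N_2}\le O(\varepsilon^2). \label{comb}
\end{equation}
We have $z_0=2y-x_1-x_2$ and, for $j=1,2$,
\[
-z_j=x_{3-j}+2\alpha_jy+\alpha_j^2x_j=\alpha_jz_0+(1+\alpha_j)(x_{3-j}+\alpha_jx_j).
\]
So the left side of (\ref{comb}) is a linear combination of $\delta_1,\delta_2,x_1,x_2,z_0$, with positive coefficients bounded away from zero. The first four numbers are nonnegative, and $z_0\ge-2N_0\varepsilon^2$. All five are therefore $O(\varepsilon^2)$. The bounds on $y,z_1,z_2$ follow from the identities above, and the bound on $\delta_0$ follows from (\ref{z0}).
\end{IEEEproof}

\begin{Lem}\label{linear}
Let $m_j=\E[X_j|Y,U]$ and $\beta_j=b_j/N_0$. Then $\|m_j-\beta_jY\|^2=O(c^{1/3}\varepsilon)$.
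\end{Lem}
\begin{IEEEproof}
Apply Lemma \ref{fisher} with $W=X_2-\alpha_1X_1$ and $T=(X_1,U)$, so that $W+Z=Y_1$. Here $1+v=N_1+z_1$, and (\ref{expand}) gives $\Delta\le\delta_1=O(\varepsilon^2)$. With $\eta=\frac12(\varepsilon^2/k)^{1/3}$, we obtain
\[
\big\|\E[Z|Y,X_1,U]-Y_1/N_1\big\|^2=O(k^{1/3}\varepsilon^{4/3})=O(c^{1/3}\varepsilon).
\]
Take the conditional expectation given $(Y,U)$, which does not increase the norm. Since $\E[Z|Y,U]=Y-m_1-m_2$ and $1+\alpha_1-N_1=q/P_1$, this gives
\[
\Big\|m_2-\Big(1-\frac1{N_1}\Big)Y-\frac q{P_1N_1}m_1\Big\|^2=O(c^{1/3}\varepsilon).
\]
We also have $\beta_2-(1-1/N_1)=\beta_1q/(P_1N_1)$, $q=O(\varepsilon)$ and $\varepsilon^2\le c^{1/3}\varepsilon$. This proves the claim for $j=2$. Exchanging the relays proves it for $j=1$.
\end{IEEEproof}

It remains to truncate the inputs at a level that does not depend on the distribution. Let $\chi(x)=|x|^2\mathbf 1\{|x|>\Lambda\}/(4N_0)$, and let $G_i\sim\mathcal N(0,N_iI)$. Since $N_i\le N_0$, dominated convergence gives a $\Lambda$, depending only on $k,\rho,P_1,P_2$, such that $\log\E e^{\chi(G_i)}\le\varepsilon^2$ for $i=0,1,2$. By convexity, $\KL(P_{Y_i}\|P_{G_i})\le k\delta_i$. The variational formula for divergence then gives $\E\chi(Y_i)\le k\delta_i+\varepsilon^2$, so
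\[
\|Y_i\mathbf 1\{|Y_i|>\Lambda\}\|^2=O(\varepsilon^2).
\]
Let $M=\Lambda/\varepsilon$, and let $\mathcal E$ be the event that $|X_1|>M$ or $|X_2|>M$. Its probability is at most $k(P_1+P_2)/M^2$, so $\|Y_i\mathbf 1_{\mathcal E}\|^2=O(\varepsilon^2)$. Since $X_j=(Y_0-Y_j)/(1+\alpha_j)$, we also have $\|X_j\mathbf 1_{\mathcal E}\|^2=O(\varepsilon^2)$.

Let $\varphi_j=X_j\mathbf 1\{|X_j|\le M\}$ and $\mu_j=\E[\varphi_j|Y,U]$. The Cauchy--Schwarz inequality on $\mathcal E$ and Lemmas \ref{moments} and \ref{linear} give
\[
\langle\varphi_1,\varphi_2\rangle=K+O(\varepsilon^2),\qquad\langle\varphi_j,Y\rangle=b_j+O(\varepsilon^2),\qquad\|\mu_j-\beta_jY\|^2=O(c^{1/3}\varepsilon).
\]
Use (\ref{alg}) and the identity $\|\mu_j\|^2=\|\mu_j-\beta_jY\|^2+2\beta_j\langle\varphi_j,Y\rangle-\beta_j^2\|Y\|^2$. We obtain
\begin{equation}
\frac{\langle\varphi_1,\varphi_2\rangle}{b_1b_2}=\frac1{N_0}+\frac q{N_0b_1b_2}+O(\varepsilon^2),\qquad\frac{\|\mu_j\|^2}{b_j^2}=\frac1{N_0}+O(c^{1/3}\varepsilon). \label{key}
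\end{equation}
Recall that $q\ge\sqrt{P_1P_2}\,\varepsilon$. For $c$ small enough, the first quantity in (\ref{key}) is at least $1/N_0$, and it is at least $1+c_1\varepsilon$ times the second. Here $c$ and $c_1>0$ depend only on $P_1$ and $P_2$.

Take $f_j(X_j)=\min(b_1,b_2)\varphi_j/(Mb_j)$. Then $|f_j|\le1$, $t\ge(1+c_1\varepsilon)a$, and $t$ has a positive lower bound that is the same for all distributions satisfying (\ref{near}). Moreover, (\ref{expand}) and Lemma \ref{moments} show that $\bar R_k(\Sigma(\rho))\le g(\rho)+O(\varepsilon^2)<\Rm$ for small $c$. Lemma \ref{convert} gives $\bar R_{kw}(\Sigma(\rho))>\bar R_k(\Sigma(\rho))$. Theorem \ref{main} now follows from (\ref{split}).

\subsection{Proof of Theorem \ref{range}}\label{p3}
From now on, the channel is symmetric. Write $S=X_1+X_2$, $D=X_1-X_2$ and $\tilde A=\frac12\log(1+\|S\|^2)\ge A$. We first show that a random rotation raises $A$ to $\tilde A$.

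\begin{Lem}\label{rotate}
Every admissible distribution satisfies
\begin{equation}
\Cp(C,C)\ge\min\{\tilde A,\ 2C-B,\ C+F/2\}. \label{rot}
\end{equation}
Moreover, suppose that a distribution has $\|S\|^2\le s$ and $\|D\|^2\le4P-s$. Then the rate $r=\frac12\log(1+s)$ is at most $\Cp(C,C)$ for $C=r-F/2$.
\end{Lem}
\begin{IEEEproof}
Take $m$ independent copies of a $k$-letter distribution, and let $n=km$. Apply the same uniformly random orthogonal matrix $\Theta$ to both inputs, and include $\Theta$ in $U$. The powers, $B$ and $F$ are unchanged. The new output has the law of $\Theta\mathbf Y$, where $\mathbf Y$ is the concatenated output. With $Q=|\mathbf Y|^2$, polar coordinates give
\[
h(\Theta\mathbf Y)=h(Q)+\Big(\frac n2-1\Big)\E\log Q+\log\frac{\pi^{n/2}}{\Gamma(n/2)} .
\]
Since $Y$ has a bounded density and finite variance, $\log|Y|^2$ is integrable. The case $m=1$ then shows that $h(|Y|^2)$ is finite. By independence, $h(Q)\ge h(|Y|^2)$. The law of large numbers and Fatou's lemma, applied to $\log(Q/m)-\frac1m\sum_i\log|Y^{(i)}|^2\ge0$, give $\liminf\E\log(Q/m)\ge\log\E|Y|^2$. By Stirling's formula,
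\[
\liminf_{m\to\infty}\tfrac1nh(\Theta\mathbf Y)\ge\tfrac12\log\big(2\pi\mathrm e(1+\|S\|^2)\big).
\]
Together with (\ref{split}), this proves (\ref{rot}).

For the second claim, mix with the mirror image to make the two powers equal. Add the same independent centered Gaussian vector to both inputs, and include it in $U$, so that $\|S\|^2=s$. The result is admissible, has the same $F$, and has $\tilde A=r$. Since $B\le\tilde A-F$, all terms in (\ref{rot}) are at least $r$.
\end{IEEEproof}

We will use the following calculation. Gaussian inputs of equal power $P'$ and correlation $\rho$, with $U$ constant, have
\begin{equation}
F=\log(1+\rho)\quad\text{if}\quad\rho=P'(1-\rho^2). \label{gaussF}
\end{equation}
In particular, for $P'=P$ and $\rho=\rho^*$, we get $F^*:=2(R^*-C^*)=\log(1+P(1-\rho^{*2}))$.

\begin{Lem}\label{opt}
Let $C^*<C<\Rm$ and $r=\Cp(C,C)$. Then $r=g(\rho)$ for some $\rho\in(\rho^*,1)$. Put
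\[
s_0=2P(1+\rho),\qquad d_0=2P(1-\rho),\qquad u=P(1-\rho^2),\qquad F_0=2(r-C).
\]
\begin{enumerate}
\item[(a)] We have $F_0\le\log(1+u)<F^*$.
\item[(b)] Every distribution with $\|S\|^2\le s_0$ and $\|D\|^2\le d_0$ has $F\le F_0$.
\item[(c)] Along any sequence of admissible distributions with $\val_{2C}\to r$, we have $A\to r$, $\|S\|^2\to s_0$, $\limsup\|D\|^2\le d_0$ and $\liminf F\ge F_0$.
\end{enumerate}
\end{Lem}
\begin{IEEEproof}
The cut-set bound (see \cite{KLC}) gives
\[
\Cp(C,C)\le\max_{0\le\rho'\le1}\min\big\{g(\rho'),\ C+\tfrac12\log(1+P(1-\rho'^2))\big\}.
\]
Thus $\Cp(C,C)<\Rm$ for $C<\Rm$. The capacity is concave in $C$ by time sharing, and it equals $\Rm$ at $C=\Rm$. It is therefore strictly increasing on $[0,\Rm]$, which gives $\rho^*<\rho<1$. A maximizing $\rho'$ satisfies $\rho'\ge\rho$, which proves (a). If (b) failed, Lemma \ref{rotate} would give rate $r$ with a link capacity smaller than $C$, contradicting strict monotonicity.

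For (c), we have $\liminf\tilde A\ge\liminf A\ge r$ and $\liminf F\ge F_0$. Suppose that $\tilde A$ stays above $r+\delta$ along a subsequence, with $\delta>0$. The Gaussian distribution with correlation $\rho^*$ has
\[
C+F^*/2>r,\qquad 2C-B=r+(r-R^*)+(F^*-F_0)>r.
\]
Mixing it in with a small fixed weight eventually makes all three terms in (\ref{rot}) larger than $r$, which is impossible. Hence $\tilde A\to r$. The remaining claims follow from $A\le\tilde A$ and $\|S\|^2+\|D\|^2\le4P$.
\end{IEEEproof}

\begin{Lem}\label{binary}
For every $\alpha\in(0,1)$, there is a one-letter distribution of finite support with $F>\alpha\|D\|^2>0$.
\end{Lem}
\begin{IEEEproof}
Fix $\alpha'\in(\alpha,1)$, and let $U$ be constant. Let $X_1,X_2$ be uniform on $\{\pm x/2\}$ and differ with probability $p=e^{-\alpha'x^2/2}$. Then $\|D\|^2=px^2$ and $S\in\{-x,0,x\}$. With $H_2$ denoting binary entropy,
\[
F=2H_2(p)-H(X_1,X_2|Y)=2H_2(p)-p\log2-H(S|Y).
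\]
Choose $\zeta\in(0,1)$ with $(1-\zeta)^2>\alpha'$. Estimate $S$ by $0$ if $|Y|\le\zeta x$, and by $x\,\mathrm{sign}(Y)$ otherwise. The error probability is at most $2pe^{-\zeta^2x^2/2}+e^{-(1-\zeta)^2x^2/2}$. Fano's inequality gives $H(S|Y)=o(p)$ as $x\to\infty$. Hence $F=\alpha'px^2+O(p)$, and a large $x$ suffices.
\end{IEEEproof}

\emph{Part 1.} Suppose that the claim is false. The quantization in Section II preserves symmetry. So there is a sequence of admissible symmetric $k$-letter distributions of finite support with $\val_{2C}\to r$. We use the notation of Lemma \ref{opt}. The estimation error $\|S-\E[S|Y,U]\|^2$ lies in $[0,1]$. Pass to a subsequence on which it converges, and call the limit $v$. We first prove that
\begin{equation}
v>d_0. \label{vd}
\end{equation}

Divide both inputs by $\sqrt{1+x}$, where $0\le x\le1$. This leaves $B$ unchanged, and it is equivalent to raising the noise variance to $1+x$. In Lemma \ref{fisher} with $W=S$ and $T=U$, we have $J(1)/k=1-\|S-\E[S|Y,U]\|^2$. By (\ref{Jb}) and Taylor's formula, the scaled distributions satisfy
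\[
\liminf F\ge F_0-xv/2-O(x^2),
\]
where the constant depends only on $k$.

Let $\lambda=\rho/u$, which exceeds $1$ because $\rho>\rho^*$. By (\ref{gaussF}), Gaussian inputs of power $\lambda P$ and correlation $\rho$ have $F=\log(1+\rho)$. They also have $\|S\|^2=\lambda s_0$ and $\|D\|^2=\lambda d_0$. Mix them, with a small weight $\theta$, into the scaled distributions, and take
\[
x=\frac{\theta(\lambda-1)}{1-\theta\lambda}+\theta^2,\qquad\text{so that}\qquad\frac{1-\theta}{1+x}+\theta\lambda<1 .
\]
By Lemma \ref{opt}(c), the mixtures eventually have $\|S\|^2\le s_0$ and $\|D\|^2\le d_0$. Lemma \ref{opt}(b) gives
\[
F_0\ge(1-\theta)\big(F_0-xv/2-O(x^2)\big)+\theta\log(1+\rho).
\]
Subtract $F_0$, divide by $\theta$, and let $\theta\to0$. By Lemma \ref{opt}(a),
\[
\frac{\rho-u}u\cdot\frac v2\ge\log(1+\rho)-F_0\ge\log\frac{1+\rho}{1+u}>\frac{\rho-u}{1+\rho}.
\]
Thus $v>2u/(1+\rho)=d_0$, which is (\ref{vd}).

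Let $\varphi_j$ be the Euclidean projection of $X_j$ onto the ball of radius $M$ about the origin. By symmetry, $\varphi_1$ and $\varphi_2$ have the same conditional mean $\mu$ given $(Y,U)$. Therefore
\begin{equation}
4\big(\langle\varphi_1,\varphi_2\rangle-\|\mu\|^2\big)=\|\varphi_1+\varphi_2-2\mu\|^2-\|\varphi_1-\varphi_2\|^2. \label{polar}
\end{equation}
The last term is at most $\|D\|^2$, since the projection is $1$-Lipschitz.

Let primes denote a conditionally independent copy given $(Y,U)$. Then $S-S'=Z'-Z$, and $Z'$ is standard Gaussian. Let $\mathcal E$ be the event that one of $X_1,X_2,X_1',X_2'$ lies outside the ball. Its probability is at most $4kP/M^2$, and
\[
\|\varphi_1+\varphi_2-2\mu\|^2=\tfrac12\|\varphi_1+\varphi_2-\varphi_1'-\varphi_2'\|^2\ge\tfrac12\|S-S'\|^2-\tfrac12\|(Z-Z')\mathbf 1_{\mathcal E}\|^2 .
\]
The first term on the right tends to $v$. By the Cauchy--Schwarz inequality, the second tends to zero as $M\to\infty$, uniformly along the sequence. For a fixed large $M$, (\ref{polar}) is therefore eventually at least $(v-d_0)/2$.

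The functions $f_j(X_j)=\varphi_j/M$ now have $t\le1$, and $t-a$ is bounded away from zero. Lemma \ref{convert} and (\ref{split}) give $R_{kw}(C,C)>r=\Cp(C,C)$, a contradiction.

\emph{Part 2.} Suppose that $R_k(C,C)=\Cp(C,C)$ for arbitrarily small $P$, with $C$ in the stated range. Again we use the notation of Lemma \ref{opt}. We have $r=P(1+\rho)+O(P^2)$. Concavity of the capacity and (\ref{lowP}) give $\rho\ge2\eta/3-O(P)$. Lemma \ref{opt}(a) gives $r-C\le P(1-\rho)$, and hence $1-\rho\ge\eta/2-O(P)$.

Fix a distribution from Lemma \ref{binary} with $\alpha=1/2$, and denote its values of $\|S\|^2,\|D\|^2,F$ by $s_b,d_b,F_b$. Let $\theta=\zeta P$, where $\zeta>0$ depends only on $\eta$ and is small enough that $\theta d_b\le d_0$ and $\theta s_b\le s_0-d_0$. Mix this distribution, with weight $\theta$, with independent centered Gaussian inputs of equal power. Choose that power so that the mixture has $\|D\|^2=d_0$. The Gaussian component has $\|S\|^2=\|D\|^2$ and $F=\frac12\log(1+\|D\|^2)$. The mixture thus has $\|S\|^2\le s_0$, and Lemma \ref{opt}(b) gives
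\begin{equation}
F_0\ge d_0/2+\zeta(F_b-d_b/2)P-O(P^2). \label{low}
\end{equation}
We obtain a contradiction by showing that $F_0\le d_0/2+o(P)$.

For fixed $P$, take admissible $k$-letter distributions with $\val_{2C}\to r$. By Lemma \ref{opt}(c) and the first identity in (\ref{expand}), $Y$ converges in divergence to $\mathcal N(0,(1+s_0)I)$. Dividing characteristic functions shows that $S$ converges in distribution to $\mathcal N(0,s_0I)$. Its second moment converges as well. Hence $\|S\mathbf 1\{|S|^2>\sqrt P\}\|^2$ converges to its Gaussian value, which is $o(P)$ as $P\to0$. For each $P$, we can therefore select one distribution with
\[
F\ge F_0-o(P),\qquad\|D\|^2\le d_0+o(P),\qquad\|S\mathbf 1\{|S|^2>\sqrt P\}\|^2=o(P).
\]

Let $\varphi_j$ be the projection of $X_j$ onto the ball of radius $M=P^{1/8}$, and let $\bar\varphi_j=\varphi_j-\E[\varphi_j|U]$. The projection is odd and $1$-Lipschitz, so $|\varphi_1+\varphi_2|\le|S|$. Also, $\varphi_1+\varphi_2=S$ outside an event of probability at most $2kP^{3/4}$. It follows that $\|S-\varphi_1-\varphi_2\|^2\le8P^{5/4}+o(P)=o(P)$. Since $\frac1kI(S;Y|U)\le\frac12\|S-\E[S|U]\|^2$,
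\begin{equation}
F\le\tfrac12\|\bar\varphi_1+\bar\varphi_2\|^2-B+o(P)\le\tfrac12\|D\|^2+2\langle\bar\varphi_1,\bar\varphi_2\rangle-B+o(P). \label{up}
\end{equation}
Given $U$, apply the variational formula for $I(X_1;X_2)$ to the function $2\bar\varphi_1\cdot\bar\varphi_2$. Its absolute value is at most $8M^2\le1$ for small $P$. Under the product of the conditional marginals, it has mean zero and second moment at most $4M^2\E[|X_2|^2|U]$. Using $e^x\le1+x+x^2$ for $|x|\le1$ and averaging over $U$, we get
\[
2\langle\bar\varphi_1,\bar\varphi_2\rangle\le B+4M^2P=B+o(P).
\]
Now (\ref{up}) gives $F_0\le d_0/2+o(P)$, which contradicts (\ref{low}). This proves Theorem \ref{range}.

\subsection{Proof of Theorem \ref{ends}}\label{p4}
\emph{Part 1.} In the notation of Lemma \ref{opt}, we have $r-C\le P(1-\rho)$. We also have $\Rm-r=g(1)-g(\rho)\ge P(1-\rho)/(1+4P)$. Together these give $(2+4P)(\Rm-r)\ge\Rm-C$.

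For achievability, fix $\alpha<1$ and take the distribution of Lemma \ref{binary}, with parameters $s_b,d_b,F_b$. Mix it, with a small weight $\theta$, with the inputs $X_1=X_2=0$. By Lemma \ref{rotate}, the capacity is at least
\[
r_\theta=\tfrac12\log(1+4P-\theta d_b)\qquad\text{at}\qquad C_\theta=r_\theta-\theta F_b/2 .
\]
As $\theta\downarrow0$, $C_\theta$ increases continuously to $\Rm$, and
\[
\frac{\Rm-r_\theta}{\Rm-C_\theta}\to\frac1{1+(1+4P)F_b/d_b}\le\frac1{1+\alpha(1+4P)} .
\]
Letting $\alpha\to1$ proves the claim.

\emph{Part 2.} Lemma \ref{opt}(a) gives $\Cp(C,C)-R^*\le C-C^*$.

For achievability, let $U$ be constant and $X_1,X_2\in\{0,x\}$, with
\[
\Pr[X_j=x]=p=e^{-5x^2/2},\qquad\Pr[X_1=X_2=x]=p'=e^{-4x^2},
\]
where $x$ is large. Each input has power $P_f=px^2$. Denote the values of $A$ and $B$ by $A_f$ and $B_f$. We have
\[
A_f=\tfrac12\E S^2-\KL(P_Y\|\mathcal N(0,1)),\qquad\tfrac12\E S^2=P_f+p'x^2 .
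\]
Let $S'$ be an independent copy of $S$. The divergence is at most the $\chi^2$-divergence, which equals
\[
\E e^{SS'}-1\le4p^2e^{x^2}+4pp'e^{2x^2}+p'^2e^{4x^2}\le9p' .
\]
Thus $G:=A_f-P_f$ lies between $p'(x^2-9)$ and $p'x^2$. In the sum defining $B_f$, the point $(x,x)$ contributes $p'x^2$. The points $(x,0)$ and $(0,x)$ contribute negative amounts, and $(0,0)$ contributes at most $p'/(1-p)^2\le2p'$. Therefore
\begin{equation}
\frac{2G}{G+B_f}\ge\frac{x^2-9}{x^2+1}. \label{ratio}
\end{equation}

Fix $x$, and regard $R^*$ and $C^*$ as functions of the power. They are smooth at zero, with derivatives $1$ and $1/2$ by (\ref{lowP}). For small $P$ and $0<\theta\le P/P_f$, mix the distribution above, with weight $\theta$, with Gaussian inputs of power $P'=(P-\theta P_f)/(1-\theta)$ at their own threshold correlation. The mixture is admissible. By (\ref{split}), it achieves the rate
\[
(1-\theta)R^*(P')+\theta A_f=R^*(P)+\theta\,(G+o(1))
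\]
at the link capacity
\[
(1-\theta)C^*(P')+\theta\,\frac{A_f+B_f}2=C^*(P)+\theta\Big(\frac{G+B_f}2+o(1)\Big).
\]
The $o(1)$ terms tend to zero as $P\to0$, uniformly in $\theta$. By continuity, these link capacities cover every $C>C^*$ for which $(C-C^*)/P$ is small enough. The limit inferior of $(\Cp(C,C)-R^*)/(C-C^*)$ is therefore at least the right side of (\ref{ratio}). Letting $x\to\infty$ proves the first claim, and the second follows from (\ref{lowP}).

\section{Conclusions}
We have shown that the Marton bound is not the capacity of the Gaussian multiple access diamond channel, for any pair of powers, and that no fixed finite-letter extension of it is. The failure begins exactly where the Ozarow-type converse ends. For the symmetric channel, we have also found the leading behavior of the capacity near full cooperation, and near the threshold at low power.

We have not determined the capacity in the interior of the open range. Nor have we removed the symmetry assumption from Part 1 of Theorem \ref{range}. Removing it would show that, for every symmetric channel in that range, the capacity is approached by the Marton bounds but attained by none of them.

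\end{document}
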